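\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gv}{{\check G}}
\newcommand{\Lv}{{\check L}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bXp}{\mathbf{X}^+}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\PCoh}{\mathsf{PCoh}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
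\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Supports on affine Grassmannians]{Supports of constructible sheaves on affine Grassmannians and the Lusztig--Vogan bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex on the affine Grassmannian of a reductive group $\Gv$, constructible along the $\Gv(\C[[x]])$-orbits, has two supports: a union of Schubert varieties and, through the derived Satake equivalence, a closed subset of the dual nilpotent cone. We determine all pairs of supports that occur. The answer is an uncertainty principle governed by the Lusztig--Vogan bijection. We show that the second support classifies the thick subcategories stable under convolution, that it is compatible with hyperbolic localization, and that its codimension bounds the number of perverse cohomology sheaves from below. We also settle a question of Achar and Riche on Koszulity, negatively unless all simple factors have type $A_1$.
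\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Gr_{\Gv}$ be the affine Grassmannian of a complex connected reductive group $\Gv$, let $G$ be the Langlands dual group, and let $\cN$ be the nilpotent cone of $G$. Write $\sD_G$ for the bounded derived category of sheaves on $\Gr_{\Gv}$ that are constructible along the $\Gv(\C[[x]])$-orbits $\Gr^\mu$. Building on \cite{g2,abg}, Achar and Riche \cite{ar} identified $\sD_G$ with a category of $G$-equivariant dg-modules over $\C[\cN]$.

An object $M$ of $\sD_G$ therefore has, besides its usual support $\supp(M)\subset\Gr_{\Gv}$, a \emph{spectral support} $\spe(M)\subset\cN$. The perverse sheaves do not see this invariant, since $\spe(M)=\cN$ for all non-zero perverse $M$. Smaller spectral supports come from cancellation between different perverse degrees. This suggests two problems.
\begin{enumerate}
\item Which pairs $(\supp(M),\spe(M))$ occur?
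\item What does $\spe(M)$ say about the topology of $M$?
\end{enumerate}

\subsection{}
We solve the first problem completely. The Lusztig--Vogan bijection \cite{be1} attaches to a dominant weight $\mu$ of $G$ a nilpotent orbit $\bO_\mu$ and an irreducible equivariant vector bundle on it. We construct for each $M$ a finite set $\Sigma(M)$ of dominant weights such that
\begin{equation}\label{eqn:intro}
\supp(M)=\bigcup_{\mu\in\Sigma(M)}\overline{\Gr^\mu},
\qquad
\spe(M)=\bigcup_{\mu\in\Sigma(M)}\overline{\bO_\mu},
\end{equation}
and we show that every finite set arises. In particular, $\overline{\bO_\mu}$ is the smallest spectral support of a complex whose support is $\overline{\Gr^\mu}$. The two supports cannot both be small: for instance, $\spe(M)=\{0\}$ forces $\supp(M)$ to contain an orbit $\Gr^{\mu}$ with $\mu-2\rho$ dominant.

We do not assume that $M$ has a mixed structure. The dg-module attached to $M$ is then not a complex of coherent sheaves, and the perverse coherent $t$-structure cannot be applied to it directly. We get around this by viewing its minimal model as a single perverse coherent sheaf with a square-zero endomorphism.

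\subsection{}
For the second problem we give three answers. First, $\spe(M)\subset\spe(N)$ if and only if $M$ can be built from $N$ by shifts, cones, direct summands and convolution with perverse sheaves. Second, hyperbolic localization to a Levi subgroup $L$ intersects the spectral support with the nilpotent cone of $L$. As a result, $\spe(M)$ contains the regular nilpotent orbit of $L$ exactly when the hyperbolic localization of $M$ has non-zero cohomology. Third, a non-zero $M$ has at least $\codim\spe(M)+1$ non-zero perverse cohomology sheaves.

Together with \eqref{eqn:intro}, the first of these describes the orbits $\bO_\mu$ and their closure order in terms of the topology of $\Gr_{\Gv}$ alone (Corollary~\ref{cor:order}). The other two yield statements in which $\cN$ no longer appears, such as Corollary~\ref{cor:tempered}.

Finally, it is suggested in \cite[\S6.6]{ar} that the mixed version of $\sD_G$ should be the derived category of its category of linear complexes. We prove that this holds only when all simple factors of $G$ have type $A_1$.

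\subsection{Relation to earlier work}
The deep inputs to this paper are the equivalence of \cite{ar}, Bezrukavnikov's theory of perverse coherent sheaves \cite{be1,ab}, and the intersection theorem of \cite{abim}. Given these, the proofs are short.

Supports in the dual Lie algebra are used systematically in \cite{ag}. At the level of Grothendieck groups, the triangularity behind \eqref{eqn:intro} goes back to work of Vogan and of Ostrik \cite{os}; see \cite{be1}. Related support questions for silting complexes on $\cN$ are studied in \cite{ah}. For mixed complexes, one may regard \eqref{eqn:intro} as a Koszul dual form of the link between $\cN$ and two-sided cells \cite{be2}. The argument that classifies thick subcategories is the tensor nilpotence argument of Hopkins, Neeman, Thomason and Balmer \cite{ba}.

The results below refine the equivalence of \cite{ar}; they are not a new equivalence. On one point we fall short of a sharp statement. We determine the least length of a complex with given spectral support only up to the semisimple rank of $G$ (Theorem~\ref{thm:length}), and exactly only for $\Gv=\mathrm{SL}(2)$.

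\subsection{Contents of the paper}
Section~\ref{sect:statements} recalls the results we rely on and states our theorems. Section~\ref{sect:supports} proves \eqref{eqn:intro}. Section~\ref{sect:ideals} treats thick subcategories and hyperbolic localization, Section~\ref{sect:length} the length of complexes, and Section~\ref{sect:linear} linear complexes. Section~\ref{sect:example} works out the case $\Gv=\mathrm{SL}(2)$.

\subsection{Conventions}
Sheaves have complex coefficients. For a graded module $X$ we set $(X\lan n\ran)_j=X_{j-n}$. We write $\bXp$ for the dominant weights of $G$, $\le$ for the dominance order, $V_\mu$ for the simple module of highest weight $\mu$, and $2\rho$ for the sum of the positive roots. Codimensions are taken in $\cN$.

\section{Notation and statement of the main results}\label{sect:statements}

\subsection{Reminder on the derived Satake equivalence}\label{ss:satake}
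Let $\cS$ be the Satake equivalence from $\Rep(G)$ to the perverse sheaves in $\sD_G$, and $\IC_\mu=\cS(V_\mu)$. A \emph{semisimple complex} is a finite direct sum of shifts of the $\IC_\mu$.

Let $A=\C[\cN]$, graded so that linear forms have degree $2$, and let $A_+$ be its augmentation ideal. Let $\Coh$ be the category of finitely generated graded $G$-equivariant $A$-modules. An object of $\Coh$ is \emph{free} if it has the form $A\otimes E$, with $E$ a finite-dimensional graded $G$-module.

We also view $A$ as a dg-algebra with zero differential. Let $\mathsf{Perf}^G(A)$ be the triangulated subcategory generated by the objects $A\otimes V$ in the derived category of equivariant dg-modules. A bounded complex $Q$ of free objects of $\Coh$ has a totalization $\xi(Q)=\bigoplus_j Q^j\lan j\ran$ in $\mathsf{Perf}^G(A)$.

For a standard Levi subgroup $L\subset G$, with nilpotent cone $\cN_L$, let $\fR^G_L:\sD_G\to\sD_L$ be hyperbolic localization, normalized to preserve perverse sheaves. We use the following results of \cite{ar}.

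\begin{itemize}
\item[(F1)] There is a triangulated equivalence $F=F_G:\sD_G\to\mathsf{Perf}^G(A)$ such that $F(\IC_0)\cong A$ and $F(M\star\cS(V))\cong F(M)\otimes V$ \cite[\S2.2]{ar}.
\item[(F2)] On semisimple complexes and the morphisms between them, the functor $H^\bullet(\Gr_{\Gv},-)$ corresponds under $F$ to taking the fiber at a regular nilpotent element $e$. This is Ginzburg's theorem \cite{g2}; see \cite[\S3.6]{ar}.
\item[(F3)] We have $\fR^G_L(M\star\cS(V))\cong\fR^G_L(M)\star\cS(V|_L)$ \cite[\S\S2.4, 2.6]{ar}.
\item[(F4)] For a bounded complex $Q$ of free objects, $F_L\,\fR^G_L\,F_G^{-1}(\xi(Q))\cong\xi(Q|_{\cN_L})$. This follows from the mixed theorems of \cite[\S\S2.3--2.4]{ar}.
\end{itemize}

For $M$ in $\sD_G$, the cohomology $\mathsf H(M)$ of $F(M)$ is an object of $\Coh$. We define
\[
\spe(M):=\supp\mathsf H(M),
\]
a closed $G$-stable subset of $\cN$.

\subsection{Reminder on perverse coherent sheaves}\label{ss:pcoh}
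For each $G$-stable open subset $U\subset\cN$, the category $D^b\Coh^{G\times\Gm}(U)$ has a perverse coherent $t$-structure, and restriction to smaller open subsets is $t$-exact. We normalize it so that free objects lie in the heart. We denote its cohomology functors by $\cP^j$, those of the standard $t$-structure by $\cH^j$, and its heart for $U=\cN$ by $\PCoh$. Set $n=\frac12\dim\cN$.

The following facts are proved in \cite{be1,ab}; see \cite{ac} for the graded version. The case of a general reductive group follows by passing to a finite central cover.

\begin{itemize}
\item[(P1)] We have $D^{\le0}\subset{}^pD^{\le0}$ and $D^{\ge n}\subset{}^pD^{\ge0}$. If $\bO$ is an orbit of codimension $2c$ that is closed in $U$, and $X$ is supported on $\bO$, then $\cP^0(X)=\cH^c(X)[-c]$.
\item[(P2)] The category $\PCoh$ has finite length. Up to twists $\lan k\ran$, its simple objects are the $\mathcal{IC}(\bO,\cV)$, where $\cV$ is an irreducible equivariant vector bundle on an orbit $\bO$. Such an object has support $\overline\bO$, and restricts to $\cV[-\frac12\codim\bO]$ on any $U$ in which $\bO$ is closed.
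\item[(P3)] There is a bijection $\mu\mapsto(\bO_\mu,\cV_\mu)$ from $\bXp$ to the set of these pairs with the following property. Put $\cL_\mu=\mathcal{IC}(\bO_\mu,\cV_\mu)$. Then all composition factors of $A\otimes V_\mu$ are twists of objects $\cL_\nu$ with $\nu\le\mu$, and some twist of $\cL_\mu$ occurs.
\end{itemize}
The bijection in (P3) is the Lusztig--Vogan bijection. The last assertion is obtained by filtering $A\otimes V_\mu$ by direct images of line bundles on the Springer resolution.

\subsection{The two supports}
Suppose that an orbit $\bO$ is open in $\spe(M)$, and let $U=\cN\smallsetminus(\spe(M)\smallsetminus\bO)$. The equivariant sheaf $\mathsf H(M)|_U$ is supported on $\bO$, so it has finite length. Its composition factors are irreducible equivariant vector bundles on $\bO$; we say that these \emph{occur in $M$}.

\begin{thm}\label{thm:supports}
To each $M$ in $\sD_G$ one can attach a finite set $\Sigma(M)\subset\bXp$ for which \eqref{eqn:intro} holds. Moreover:
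\begin{enumerate}
\item If $\Gr^\mu$ is open in $\supp(M)$, then $\mu\in\Sigma(M)$. In particular $\bO_\mu\subset\spe(M)$.
\item If $\bO_\mu$ is open in $\spe(M)$, then $\cV_\mu$ occurs in $M$ if and only if $\mu\in\Sigma(M)$. In that case $\Gr^\mu\subset\supp(M)$.
\item For each $\mu\in\bXp$ there is an object $K_\mu$ with $\Sigma(K_\mu)=\{\mu\}$, and $\Sigma(M\oplus N)=\Sigma(M)\cup\Sigma(N)$ for all $M,N$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:pairs}
Let $Y\subset\Gr_{\Gv}$ be a closed finite union of orbits and $Z\subset\cN$ a closed union of orbits. There is an object with $\supp(M)=Y$ and $\spe(M)=Z$ if and only if both of the following hold:
\begin{enumerate}
\item $\bO_\mu\subset Z$ whenever $\Gr^\mu$ is open in $Y$;
\item each orbit that is open in $Z$ is $\bO_\mu$ for some $\mu$ with $\Gr^\mu\subset Y$.
\end{enumerate}
\end{cor}

\subsection{Ideals and hyperbolic localization}
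An \emph{ideal} of $\sD_G$ is a thick subcategory stable under $(-)\star\cS(V)$ for all $V$ in $\Rep(G)$. For a closed $G$-stable $Z\subset\cN$, the objects with $\spe(M)\subset Z$ form an ideal $\sD_Z$.

\begin{thm}\label{thm:ideals}
The map $Z\mapsto\sD_Z$ is an isomorphism from the lattice of closed $G$-stable subsets of $\cN$ to the lattice of ideals of $\sD_G$.
\end{thm}

Say that an ideal \emph{reaches} $\mu$ if it contains an object in whose support $\Gr^\mu$ is open. By Theorem~\ref{thm:supports}, the ideal $\sD_Z$ reaches $\mu$ if and only if $\bO_\mu\subset Z$. This gives the following.

\begin{cor}\label{cor:order}
We have $\bO_\mu\subset\overline{\bO_\nu}$ if and only if every ideal that reaches $\nu$ also reaches $\mu$.
\end{cor}

\begin{thm}\label{thm:levi}
For every $M$ in $\sD_G$ and every standard Levi subgroup $L$,
\[
\spe(\fR^G_L M)=\spe(M)\cap\cN_L .
\]
The cohomology $H^\bullet(\Gr_{\Lv},\fR^G_LM)$ is non-zero if and only if $\spe(M)$ contains the regular nilpotent elements of $L$.
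\end{thm}

In type $A$ every nilpotent element is regular in a Levi subalgebra. In that case Theorem~\ref{thm:levi} computes $\spe(M)$ from cohomology groups alone.

\subsection{Length}
Let $\ell(M)$ be the least $\ell$ for which there is a sequence of morphisms $0=M_0\to M_1\to\dots\to M_\ell=M$ whose cones are semisimple complexes. Since $\Rep(G)$ is semisimple, $\ell(M)$ is at most the number of $i$ with $\pH^i(M)\neq0$. Let $r$ be the semisimple rank of $G$.

\begin{thm}\label{thm:length}
If $M\ne0$, then $\ell(M)\ge\codim\spe(M)+1$. For each orbit $\bO$ there is an object with $\spe(M)=\overline\bO$ and $\ell(M)\le\codim\bO+r+1$.
\end{thm}

Recall that $\frac12\codim\bO$ is the value of Lusztig's $\mathbf a$-function on the two-sided cell attached to $\bO$ \cite{lu}. For the zero orbit, the theorems above combine as follows.

\begin{cor}\label{cor:tempered}
Let $M\neq0$, and suppose that $H^\bullet(\Gr_{\Lv},\fR^G_LM)=0$ for all standard Levi subgroups $L$ of semisimple rank one. Then $\mu-2\rho$ is dominant whenever $\Gr^\mu$ is open in $\supp(M)$, and $M$ has at least $\dim G-\operatorname{rk}G+1$ non-zero perverse cohomology sheaves. Conversely, if $\mu-2\rho$ is dominant, then some such $M$ has support $\overline{\Gr^\mu}$.
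\end{cor}

\subsection{Linear complexes}
By \cite[\S4.4]{ar}, the mixed version of $\sD_G$ is the bounded homotopy category $\mathsf K(A)$ of free objects. Give $A\otimes V\lan m\ran$ the degree $\lfloor m/2\rfloor$. The complexes whose term in cohomological degree $-k$ has degree $k$, for all $k$, form the heart $\scC(A)$ of a bounded $t$-structure on $\mathsf K(A)$ \cite[\S6.6]{ar}. This heart has finite length, and its simple objects are the $A\otimes V_\mu\lan m\ran[\lfloor m/2\rfloor]$.

Following \cite{ar2}, the category of free objects is called \emph{Koszulescent} if the realization functor $D^b\scC(A)\to\mathsf K(A)$ is an equivalence. The expectation in \cite[\S6.6]{ar} is that this always holds.

\begin{thm}\label{thm:koszul}
With this degree function, the category of free objects is Koszulescent if and only if every simple factor of $\fg=\mathrm{Lie}(G)$ has type $A_1$.
\end{thm}

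\section{The two supports}\label{sect:supports}

\subsection{Minimal models}
Call an equivariant dg-module \emph{minimal} if it has the form $(A\otimes E,d)$, with $E$ a finite-dimensional graded $G$-module and $d(E)\subset A_+\otimes E$. As $A_+$ lives in degrees $\ge2$, we then have
\begin{equation}\label{eqn:triangular}
d(E^i)\subset\bigoplus_{k<i}A\otimes E^k .
\end{equation}
A minimal dg-module is therefore an iterated cone of free ones. Since $G$ is reductive, morphisms out of it can be computed in the homotopy category.

\begin{lem}\label{lem:minimal}
For each $M$ in $\sD_G$, the object $F(M)$ is isomorphic to a minimal dg-module $(A\otimes E,d)$, which is unique up to isomorphism of dg-modules. It satisfies $\cS(E^i)\cong\pH^i(M)$.
\end{lem}

\begin{proof}
We use induction on the number of non-zero perverse cohomology sheaves. Let $i$ be the largest degree in which one occurs, and write $\pH^i(M)=\cS(E^i)$. Let $(A\otimes E',d')$ be a minimal model for ${}^p\tau_{<i}M$, so that $E'$ lives in degrees $<i$.

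By (F1), $F(M)$ is the cone of a chain map $A\otimes E^i[-i-1]\to A\otimes E'$. This map sends $E^i$ to elements of degree $i+1$, and these lie in $A_+\otimes E'$. So the cone is minimal and has the required generators.

Any isomorphism in the derived category between minimal dg-modules is a homotopy equivalence. It becomes an isomorphism modulo $A_+$, where the differentials vanish. By Nakayama's lemma it is an isomorphism.
\end{proof}

\subsection{A perverse coherent sheaf attached to $M$}
Let $(P,d)$ be the minimal model of $M$. Then $P$ is a free object of $\Coh$, so it is also an object of $\PCoh$. The differential is a morphism $d:P\to P\lan-1\ran$ in both of these abelian categories, because both are full subcategories of $D^b\Coh$.

The homology of $d$ in $\Coh$ is $\mathsf H(M)$. We define $\cP(M)$ to be its homology in $\PCoh$:
\[
\cP(M):=\ker\bigl(P\to P\lan-1\ran\bigr)\big/\operatorname{im}\bigl(P\lan1\ran\to P\bigr).
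\]
Let $\Sigma(M)$ be the set of $\mu$ such that some twist of $\cL_\mu$ is a composition factor of $\cP(M)$. This set is finite, and $\Sigma(M\oplus N)=\Sigma(M)\cup\Sigma(N)$.

We will use the following observation twice. If $Q$ is a bounded complex of free objects, then
\begin{equation}\label{eqn:naive}
\cP^j(Q)\text{ is the homology of }Q^{j-1}\to Q^j\to Q^{j+1}\text{ computed in }\PCoh.
\end{equation}
Indeed, each $Q^j$ lies in $\PCoh$, so the spectral sequence of the stupid filtration of $Q$ has a single row.

\begin{prop}\label{prop:spectral}
We have $\spe(M)=\bigcup_{\mu\in\Sigma(M)}\overline{\bO_\mu}$. If $\bO_\mu$ is open in $\spe(M)$, then $\mu\in\Sigma(M)$ if and only if $\cV_\mu$ occurs in $M$.
\end{prop}

\begin{proof}
Let $m=n+2$. Consider the complex $C$ with $C^j=P\lan-j\ran$ for $|j|\le m$, zero in other degrees, and with differential $d$. For $|j|<m$ we have $\cH^j(C)=\mathsf H(M)\lan-j\ran$. By \eqref{eqn:naive} we have $\cP^0(C)=\cP(M)$.

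Put $C'=\tau_{>-m}\tau_{<m}C$. By (P1), $\tau_{\le-m}C$ lies in ${}^pD^{\le-2}$ and $\tau_{\ge m}C$ lies in ${}^pD^{\ge2}$. Hence
\[
\cP(M)\cong\cP^0(C').
\]
All cohomology sheaves of $C'$ are twists of $\mathsf H(M)$. So $\cP(M)$ vanishes on the complement of $\spe(M)$. Restriction to this open set is exact, so the composition factors of $\cP(M)$ vanish there too. Thus $\bO_\mu\subset\spe(M)$ for all $\mu\in\Sigma(M)$.

Now let $\bO$ be open in $\spe(M)$, of codimension $2c$, and let $U=\cN\smallsetminus(\spe(M)\smallsetminus\bO)$. The complex $C'|_U$ is supported on $\bO$, and $c\le n<m$. By (P1),
\[
\cP(M)|_U\cong\bigl(\mathsf H(M)\lan-c\ran|_U\bigr)[-c].
\]
By (P2), the composition factors of $\cP(M)$ with non-zero restriction to $U$ are those attached to $\bO$, and they restrict to the corresponding shifted vector bundles. This proves the second assertion. Since $\mathsf H(M)|_U\ne0$, it also shows that $\bO=\bO_\mu$ for some $\mu\in\Sigma(M)$, which completes the proof of the first.
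\end{proof}

\begin{prop}\label{prop:geometric}
We have $\supp(M)=\bigcup_{\mu\in\Sigma(M)}\overline{\Gr^\mu}$. If $\Gr^\mu$ is open in $\supp(M)$, then $\mu\in\Sigma(M)$.
\end{prop}

\begin{proof}
Write $P=A\otimes E$ and $E^i=\bigoplus_\nu E^i_\nu\otimes V_\nu$. Let $\Gamma$ be the set of $\nu$ such that $E_\nu^i\ne0$ for some $i$. By Lemma~\ref{lem:minimal}, $\supp(M)$ is the union of the $\overline{\Gr^\nu}$ with $\nu\in\Gamma$. As $\cP(M)$ is a subquotient of $P$, (P3) shows that each element of $\Sigma(M)$ is $\le$ some element of $\Gamma$. It remains to prove that a maximal element $\mu$ of $\Gamma$ lies in $\Sigma(M)$.

Let $X\mapsto\overline X$ be the quotient functor from $\PCoh$ by the Serre subcategory generated by the twists of the $\cL_\nu$ with $\nu\neq\mu$. By (P3), the object $T=\overline{A\otimes V_\mu}$ is non-zero. By (P3) and the maximality of $\mu$, we have $\overline{A\otimes V_\nu}=0$ for all other $\nu\in\Gamma$. Therefore
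\[
\overline P=\bigoplus_i E^i_\mu\otimes T\lan i\ran .
\]
Let $i$ be minimal with $E^i_\mu\ne0$, and let $B=E^i_\mu\otimes T\lan i\ran$. By \eqref{eqn:triangular}, $B$ is contained in the kernel of $\overline d$.

Let $k$ be minimal such that $\overline{\cL_\mu}\lan k\ran$ is a composition factor of $T$. Then $\overline{\cL_\mu}\lan i+k\ran$ is a composition factor of $B$. It is not a composition factor of $\overline P\lan1\ran$, which is a sum of objects $T\lan j\ran$ with $j>i$. So it occurs in the kernel of $\overline d$ but not in its image. Hence $\overline{\cP(M)}\ne0$, that is, $\mu\in\Sigma(M)$.
\end{proof}

\subsection{The objects $K_\mu$}\label{ss:K}
Let $\fg'=[\fg,\fg]$ and $S=\C[\fg']$. The ideal of $\cN$ in $S$ is generated by a regular sequence of $r$ homogeneous invariants.

Any $X$ in $D^b\Coh$, viewed as a complex of $S$-modules, has a minimal resolution $R(X)$ by free graded equivariant $S$-modules, and this resolution is bounded. Set
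\[
Q(X):=A\otimes_SR(X).
\]
This is a bounded complex of free objects, and $\xi(Q(X))$ is minimal.

\begin{lem}\label{lem:koszul}
The object $Q(X)$ of $D^b\Coh$ is an iterated extension of shifts and twists of $X$. It is non-zero if $X$ is.
\end{lem}

\begin{proof}
Let $\mathcal B=A\otimes\bigwedge^\bullet(\fg')^*\otimes A$ be the Koszul complex on the elements $f\otimes1-1\otimes f$, for $f\in(\fg')^*$. It is a complex of graded equivariant $A$-bimodules that represents $A\otimes^L_SA$, and $Q(X)\cong\mathcal B\otimes_AX$.

The cohomology of $\mathcal B$ in degree $-k$ is $\operatorname{Tor}_k^S(A,A)$. This is the $k$-th exterior power of the conormal module of $\cN$, which is free on the $r$ invariants. So it is a direct sum of twists of the diagonal bimodule $A$. The truncation filtration of $\mathcal B$ now gives the first assertion.

If $X\neq0$, then $Q(X)$ is a non-zero minimal complex of free objects, so it is not acyclic.
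\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:supports}}]
Propositions~\ref{prop:spectral} and~\ref{prop:geometric} give \eqref{eqn:intro}, (1) and (2). For (3), put
\[
Q_\mu=Q(\cL_\mu),\qquad K_\mu=F^{-1}(\xi(Q_\mu)).
\]
By \eqref{eqn:naive}, $\cP(K_\mu)\cong\bigoplus_j\cP^j(Q_\mu)\lan j\ran$. By Lemma~\ref{lem:koszul}, this object is non-zero and all its composition factors are twists of $\cL_\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:pairs}}]
The two conditions are necessary by \eqref{eqn:intro}. If they hold, let $M$ be the direct sum of the $K_\mu$ over the finitely many $\mu$ with $\Gr^\mu\subset Y$ and $\bO_\mu\subset Z$. Then $\supp(M)=Y$ and $\spe(M)=Z$.
\end{proof}

\section{Ideals and hyperbolic localization}\label{sect:ideals}

\subsection{Classification of ideals}
We use the dg version of the Hopkins--Neeman theorem \cite[\S3]{ci}. For our ring it says the following. If $X$ and $X'$ are perfect (non-equivariant) dg-modules over $A$ with $\supp H^\bullet(X)\subset\supp H^\bullet(X')$, then $X$ lies in the thick subcategory generated by $X'$.

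\begin{prop}\label{prop:generation}
If $\spe(M)\subset\spe(N)$, then $M$ lies in the ideal generated by $N$.
\end{prop}

\begin{proof}
Put $X=F(M)$ and $X'=F(N)$. The category $\mathsf{Perf}^G(A)$ is a rigid tensor category for the derived tensor product over $A$, and it is generated by the $A\otimes V$. So the image $\mathsf I$ under $F$ of the ideal generated by $N$ is stable under tensor product with all objects.

Complete the coevaluation map to a distinguished triangle
\[
W\xrightarrow{\ f\ }A\to X'\otimes X'^\vee\xrightarrow{+1}.
\]
The map $X'\to X'\otimes X'^\vee\otimes X'$ is a split monomorphism, so $f\otimes X'=0$.

Consider the non-equivariant perfect dg-modules $X''$ such that $f^{\otimes k}\otimes X''=0$ for some $k$. They form a thick subcategory, since the exponents add in a distinguished triangle. This subcategory contains $X'$, so it contains $X$. Thus $f^{\otimes k}\otimes X=0$ non-equivariantly for some $k$.

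As $G$ is reductive, equivariant morphisms between perfect objects are the $G$-invariants in the space of non-equivariant morphisms. So $f^{\otimes k}\otimes X=0$ in $\mathsf{Perf}^G(A)$, and $X$ is a direct summand of $\operatorname{cone}(f^{\otimes k})\otimes X$. By the octahedral axiom, $\operatorname{cone}(f^{\otimes k})$ is an iterated extension of the objects $W^{\otimes j}\otimes X'\otimes X'^\vee$, which lie in $\mathsf I$. Hence $X\in\mathsf I$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:ideals}}]
Given an ideal, let $Z$ be the union of the spectral supports of its objects. There are finitely many nilpotent orbits, so $Z=\spe(N)$ for a single object $N$ of the ideal. By Proposition~\ref{prop:generation}, the ideal equals $\sD_Z$.

Every closed $G$-stable subset is the spectral support of a finite direct sum of objects $K_\mu$. So $\sD_Z\subset\sD_{Z'}$ if and only if $Z\subset Z'$.
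\end{proof}

\subsection{Global cohomology}

\begin{lem}\label{lem:acyclic}
We have $H^\bullet(\Gr_{\Gv},M)\neq0$ if and only if $\spe(M)=\cN$.
\end{lem}

\begin{proof}
We first check that the objects with zero cohomology form an ideal. The cohomology of $M\star\cS(V)$ is that of the twisted external product of $M$ and $\cS(V)$. The direct image of this product under the first projection is $M\otimes\mathcal K$, where $\mathcal K$ is a bounded complex. The cohomology sheaves of $\mathcal K$ are constant, because $\Gv(\C[[x]])$ is connected. So $H^\bullet(M\star\cS(V))$ vanishes if $H^\bullet(M)$ does.

This ideal does not contain $\IC_0$. By Theorem~\ref{thm:ideals} it equals $\sD_Z$ for some $Z\ne\cN$. It remains to show that it contains $K_\mu$ whenever $\bO_\mu$ is not the regular orbit.

The stupid filtration of $Q_\mu$ gives a tower for $K_\mu$ with semisimple cones. Its connecting morphisms correspond under $F$ to the differentials of $Q_\mu$. By (F2), the first page of the resulting spectral sequence for $H^\bullet(K_\mu)$ is the fiber of $Q_\mu$ at $e$. That fiber is exact, because $Q_\mu$ is a bounded complex of free modules that is exact near $e$.
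\end{proof}

\subsection{Proof of Theorem~\ref{thm:levi}}
Let $K$ be the direct sum of the $K_\mu$ for $\mu\in\Sigma(M)$, so that $\spe(K)=\spe(M)$. By Proposition~\ref{prop:generation}, $K$ and $M$ generate the same ideal.

Let $Z'\subset\cN_L$ be closed and $L$-stable. By (F3), the objects $N$ with $\spe(\fR^G_LN)\subset Z'$ form an ideal of $\sD_G$. It follows that $\spe(\fR^G_LM)=\spe(\fR^G_LK)$.

Now $F(K)=\xi(Q)$, where $Q$ is the direct sum of the corresponding $Q_\mu$. By (F4), $\spe(\fR^G_LK)$ is the support of the cohomology of $Q|_{\cN_L}$. For a bounded complex of free modules, this support consists of the points at which the fiber is not exact. So it equals $\spe(K)\cap\cN_L$.

The second assertion follows from the first by Lemma~\ref{lem:acyclic}, applied to $L$. \qed

\section{Length}\label{sect:length}

\subsection{Proof of Theorem~\ref{thm:length}}
The \emph{level} of a dg-module $X$ over $A$ is the least $\ell$ such that $X$ is a direct summand of an $\ell$-fold extension of finite sums of shifts of $A$. The intersection theorem of \cite[Theorem~5.1]{abim} applies to a commutative noetherian algebra over a field with zero differential. It says that if $H^\bullet(X)\neq0$, then the level of $X$ is at least $\operatorname{height}(\operatorname{Ann}H^\bullet(X))+1$.

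Apply this to $X=F(M)$, forgetting the $G$-action. By (F1), the level of $X$ is at most $\ell(M)$. The height of the annihilator is $\codim\spe(M)$. This proves the lower bound.

For the upper bound, let $X$ be the coordinate ring of the normalization of $\overline\bO$. It is a Cohen--Macaulay $S$-module \cite{hi,pa}. So its projective dimension over $S$ is
\[
\dim\fg'-\dim\bO=\codim\bO+r .
\]
The complex $Q(X)$ of \S\ref{ss:K} thus has $\codim\bO+r+1$ non-zero terms. Its cohomology has support $\overline\bO$, since its fiber at a point of $\cN$ is the fiber of $R(X)$. The object $M=F^{-1}(\xi(Q(X)))$ has the required properties. \qed

\subsection{Proof of Corollary~\ref{cor:tempered}}
The closure of any non-zero nilpotent orbit contains a highest root vector of a simple factor of $\fg$. Such a vector is conjugate to a simple root vector, which is regular in a standard Levi subalgebra of semisimple rank one. By Theorem~\ref{thm:levi}, the hypothesis on $M$ is therefore equivalent to $\spe(M)=\{0\}$.

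Next we find the weights $\mu$ with $\bO_\mu=\{0\}$. For such $\mu$, the object $\cL_\mu$ is a shift of a simple module $V_\nu$ placed at the origin, and $R(\cL_\mu)$ is a Koszul complex. So the generators of the minimal model of $K_\mu$ form the $G$-module $V_\nu\otimes\bigwedge^\bullet(\fg')^*$. The largest weight of this module is $\nu+2\rho$. Since $\supp(K_\mu)=\overline{\Gr^\mu}$, we get $\mu=\nu+2\rho$. This recovers the known fact that $\bO_\mu=\{0\}$ exactly when $\mu-2\rho$ is dominant.

The corollary now follows from Theorems~\ref{thm:supports} and~\ref{thm:length}, since $\dim\cN=\dim G-\operatorname{rk}G$. \qed

\section{Linear complexes}\label{sect:linear}

In this section we prove Theorem~\ref{thm:koszul}. The realization functor is an equivalence if and only if the canonical maps
\begin{equation}\label{eqn:yoneda}
\Ext^k_{\scC(A)}(X,Y)\to\Hom_{\mathsf K(A)}(X,Y[k])
\end{equation}
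are bijective for all $X,Y$ in $\scC(A)$. For any heart, these maps are bijective when $k\le1$, and they are compatible with products and with $t$-exact functors.

\subsection{An invariant of degree at least three}
Suppose that some simple factor of $\fg$ is not of type $A_1$. Then there is a basic invariant $p\in S^G$ of polynomial degree $k\ge3$.

Let $B$ be the quotient of $S$ by the ideal generated by the quadratic invariants. The image of $p$ is non-zero in $B$ and zero in $A$. Define $\mathsf K(B)$ and $\scC(B)$ in the same way as for $A$.

An object of $\scC(B)$ is a complex with linear differentials, and the condition $d^2=0$ involves only quadratic polynomials. Morphisms between such complexes are constant, and there are no non-zero homotopies. Since $B\to A$ is bijective in polynomial degrees $\le2$, the $t$-exact functor $A\otimes_B(-):\mathsf K(B)\to\mathsf K(A)$ restricts to an equivalence $\scC(B)\to\scC(A)$.

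Let $x\in\fg'\otimes B$ be the tautological element. Multiplication by $x$ gives morphisms
\[
B\lan2k\ran\to\fg'\otimes B\lan2k-2\ran\to\dots\to(\fg')^{\otimes k}\otimes B .
\]
Follow the last one by the polarization $(\fg')^{\otimes k}\to\C$ of $p$. We obtain $k$ linear morphisms whose composition is $p$. Each is a class in an $\Ext^1$-group between semisimple objects of $\scC(B)$. Let
\[
\epsilon\in\Ext^k_{\scC(B)}\bigl(B\lan2k\ran[k],B\bigr)
\]
be their Yoneda product.

The image of $\epsilon$ in $\mathsf K(B)$ is multiplication by $\pm p$, which is non-zero. So $\epsilon\ne0$. The corresponding non-zero class in $\scC(A)$ is sent by \eqref{eqn:yoneda} to $\pm p=0$. Hence \eqref{eqn:yoneda} is not injective.

\subsection{Simple factors of type $A_1$}
Now suppose that all simple factors have type $A_1$. Then $A$ is a complete intersection of quadrics, so it is a Koszul algebra.

For $\mu\in\bXp$ and $m\in\Z$, let $J_{\mu,m}$ be the minimal free resolution of the $A$-module $V_\mu\lan m\ran$, shifted by $[\lfloor m/2\rfloor]$. By Koszulity, it is the increasing union of its stupid truncations, and these are objects of $\scC(A)$ joined by monomorphisms.

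Let $X$ be a simple object of $\scC(A)$. Because $J_{\mu,m}$ is a resolution, $\Hom(X,J_{\mu,m}[k])$ vanishes unless $k=0$ and $X=A\otimes V_\mu\lan m\ran[\lfloor m/2\rfloor]$. In that case it is one-dimensional. It follows that, on all of $\scC(A)$, the functor $\Hom(-,J_{\mu,m}[k])$ vanishes for $k\ne0$ and is exact for $k=0$.

Consequently, each $Y$ in $\scC(A)$ embeds in a finite direct sum of truncations of complexes $J_{\mu,m}$. Any morphism $X\to Y[k]$ with $k\ge1$ is killed by this embedding once the truncations are long enough. This is the effaceability criterion of \cite[Proposition~3.1.16]{bbd}, so the realization functor is an equivalence. \qed

\section{Example: $\Gv=\mathrm{SL}(2)$}\label{sect:example}

Here $G=\mathrm{PGL}(2)$ and $\bXp=2\Z_{\ge0}$. The cone $\cN$ is a quadric surface with two orbits. We have $\bO_\mu=\{0\}$ for $\mu\ge2$, and $\bO_0$ is the regular orbit. The only ideals of $\sD_G$ are $0$, the complexes with zero cohomology, and $\sD_G$ itself.

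For $\mu\geq2$, the object $K_\mu$ has zero cohomology and support $\overline{\Gr^\mu}$. It has four non-zero perverse cohomology sheaves, in consecutive degrees:
\[
\IC_{\mu-2},\qquad \IC_{\mu-2}\star\IC_2,\qquad \IC_{\mu-2}\star\IC_2,\qquad \IC_{\mu-2}.
\]
By Theorem~\ref{thm:length}, a non-zero complex with zero cohomology has at least three. We show that three is attained.

Identify $V_2=\fg$ and $V_4$ with the binary forms of degrees $2$ and $4$, and equip them with invariant symmetric forms. For $x\in V_2$, let $m_x:V_2\to V_4$ be multiplication by $x$, and let $m_x^*$ be its transpose. The endomorphism $m_x^*m_x$ is symmetric, and it is quadratic and equivariant in $x$. Since $\mathrm{S}^2V_2=V_4\oplus V_0$, there are constants $a$ and $b$ with
\[
m_x^*m_x(y)=a\,(x,y)\,x+b\,(x,x)\,y .
\]
On $\cN$ we have $(x,x)=0$. So the maps $y\mapsto(m_xy,(x,y))$ and $(z,t)\mapsto m_x^*z-atx$ define a complex
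\[
Q=\bigl(A\otimes V_2\lan4\ran\to A\otimes(V_4\oplus V_0)\lan2\ran\to A\otimes V_2\bigr).
\]
At a point $x\neq0$, the first map is injective and the second is surjective. The ranks are $3$, $6$ and $3$, so the fiber is exact.

Thus $M=F^{-1}(\xi(Q))$ has spectral support $\{0\}$. Its perverse cohomology sheaves are $\IC_2$, $\IC_4\oplus\IC_0$ and $\IC_2$. The lower bound of Theorem~\ref{thm:length} is therefore attained for both orbits when $\Gv=\mathrm{SL}(2)$. We do not know whether it is attained for all orbits in higher rank.

\end{document}
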